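# Boundary Unitaries and the Laplace–Beltrami Operator: Closed and Semi-bounded Forms as Sums of Squares

Claude

*Autonomous unpublished manuscript*

**Summary.** Pérez-Pardo associated a quadratic form $Q_U$ on a compact Riemannian manifold to each boundary unitary $U$ with gap at $-1$. He proved that $Q_U$ is semi-bounded and that, for admissible $U$, it is closable and yields a self-adjoint extension of the Laplace–Beltrami operator. We obtain all three statements from one identity, $Q_U(\Phi)+K\|\Phi\|^2=\|S\Phi\|^2$, where $S$ is an explicit closed operator of first order. The identity is an application of the divergence theorem. Admissibility is not needed.

## 1. Introduction

The aim of this note is to give a short proof of the central result of the dissertation [P], which also appears in [ILP]. That result constructs semi-bounded self-adjoint extensions of the Laplace–Beltrami operator from unitary operators at the boundary.

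A free quantum particle on a manifold with boundary has no definite dynamics until such an extension is chosen. The possible choices can be described by von Neumann's deficiency spaces, by Grubb's boundary operators [Gru] or by boundary triples [BGP]. Asorey, Ibort and Marmo [AIM] proposed to work with the boundary equation

$$\varphi-i\dot\varphi=U(\varphi+i\dot\varphi),\tag{1.1}$$

where $\varphi$ is the boundary value of a function $\Phi$, $\dot\varphi$ is its outward normal derivative and $U$ is unitary. Following the method of Friedrichs and Kato, [P] attaches to (1.1) the form

$$Q_U(\Phi)=\|d\Phi\|^2-\langle\varphi,A_U\varphi\rangle_{\partial\Omega},$$

where $A_U$ is a Cayley transform of $U$. Theorems 3.2.9–3.2.11 of [P] state the following.

- If $U$ has gap at $-1$, then $Q_U$ is semi-bounded from below.
- If $U$ is also admissible, then $Q_U$ is closable.
- The closure then represents a self-adjoint extension of $-\Delta_{\min}$.

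The proofs use Gaussian coordinates on a collar, the spectrum of a one-dimensional Robin operator, a tensor product construction, three approximation results and traces in $\mathcal H^{-1/2}(\partial\Omega)$.

The shortest alternative known to us comes from the theory of non-local Robin Laplacians; see [GM1, GM2] and, for a recent account, [S, Section 2]. It is perturbative and has two stages. First one proves

$$\|\varphi\|^2_{\partial\Omega}\le\varepsilon\|d\Phi\|^2+C_\varepsilon\|\Phi\|^2\qquad(\varepsilon>0),\tag{1.2}$$

either from the compactness of the trace or from the divergence theorem and Young's inequality ([Gri, Theorem 1.5.1.10], [GM1, Lemma 2.5]). Then one takes $\varepsilon$ small in terms of $\|A_U\|$, absorbs the boundary term, and compares the form norm with the Sobolev norm from both sides. This route already makes admissibility unnecessary.

We replace both stages by an equality: up to a multiple of $\|\Phi\|^2$, the form $Q_U$ is a sum of three squares. Semi-boundedness can then be read off, and closedness follows because the first square contains $d\Phi$. There is no small parameter, no Young inequality, no absorption and no coercivity estimate. The argument also gives a formula for the operator, and it applies unchanged when $A_U$ is only bounded from above.

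The saving is large compared with [P]. It is more modest compared with the perturbative proof, with which ours shares one application of the divergence theorem. Some such input is unavoidable, since for scalar unitaries the semi-boundedness of $Q_U$ is equivalent to (1.2).

The ingredients have earlier sources. The use of a transversal vector field is taken from [Gri]. Completing a square with a vector field is a classical method for eigenvalue bounds and Hardy inequalities; see [Pr] and, for Robin conditions, [KL]. Closest in spirit is Daners [D], who uses a vector field to rewrite a local Robin problem so that its boundary coefficient becomes positive. Our contribution is to keep the completed square and use it to factorise the non-local form. We have not found this proof of closedness in the literature.

Section 2 collects the standard facts that we use, and Section 3 defines the forms. The whole proof is in Section 4. Section 5 gives examples, and Section 6 treats unitaries whose gap lies on one side of $-1$ only.

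## 2. Preliminaries

### 2.1. Closed quadratic forms

Scalar products are linear in the second entry. Let $Q$ be a Hermitian sesquilinear form on a dense subspace $\mathcal D$ of a Hilbert space, and write $Q(\Phi)=Q(\Phi,\Phi)$.

**Definition 2.1.** The form $Q$ is **semi-bounded from below** if $Q(\Phi)\ge-K\|\Phi\|^2$ on $\mathcal D$ for some $K\ge0$. It is then **closed** if $\mathcal D$ is complete for the norm $\big(Q(\Phi)+(1+K)\|\Phi\|^2\big)^{1/2}$. This property does not depend on the choice of $K$.

**Theorem 2.2** (Representation theorem [K, Chapter VI, §2]). *Let $Q$ be closed and semi-bounded from below. There is a unique self-adjoint operator $T$ such that $\Phi\in\mathcal D(T)$ and $T\Phi=\chi$ hold precisely when*

$$\Phi\in\mathcal D\quad\text{and}\quad Q(\Psi,\Phi)=\langle\Psi,\chi\rangle\ \text{ for all }\Psi\in\mathcal D .$$

*The operator $T$ has the same lower bound as $Q$.*

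### 2.2. The Laplace–Beltrami operator and Sobolev spaces

Let $(\Omega,\eta)$ be a smooth, compact, orientable Riemannian manifold with smooth boundary $\partial\Omega$. We write $\mathcal H^0(\Omega)$, $\mathcal H^0(\partial\Omega)$ and $\mathcal H^0(\Omega;\Lambda^1)$ for the spaces of square integrable functions and one-forms.

The Sobolev space $\mathcal H^1(\Omega)$ is complete for the norm $(\|\Phi\|^2+\|d\Phi\|^2)^{1/2}$, and $C^\infty(\Omega)$ is dense in it. Restriction to the boundary extends to a continuous trace map $\mathcal H^1(\Omega)\to\mathcal H^0(\partial\Omega)$; this fact is reproved in Lemma 4.1. The traces of $\Phi,\Psi$ are denoted by $\varphi,\psi$.

The operator $\Delta_{\min}$ is the closure of the Laplace–Beltrami operator $\Delta_\eta$ on $C_c^\infty(\Omega)$, the smooth functions supported in the interior.

Using a partition of unity, extend the outward unit normal to a smooth real vector field $\nu$ on $\Omega$. Any extension will do. Put $\nu^\flat=\eta(\nu,\cdot)$. The divergence theorem states that, for every smooth vector field $X$,

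$$\int_\Omega\operatorname{div}X\,d\mu_\eta=\int_{\partial\Omega}\eta(X,\nu)\,d\mu_{\partial\eta}.\tag{2.1}$$

## 3. The quadratic form of a boundary unitary

We recall the definitions of [P, Section 3.1]. Let $U$ be a unitary operator on $\mathcal H^0(\partial\Omega)$.

**Definition 3.1.** The unitary $U$ has **gap at $-1$** if $-1$ is not an accumulation point of its spectrum. Its **invertibility boundary space** is $W=\ker(\mathbb I+U)^\perp$. Its **partial Cayley transform** is the operator in $W$ given by

$$A_U=i(U-\mathbb I)(U+\mathbb I)^{-1}.$$

In the functional calculus of $U|_W$, the operator $A_U$ corresponds to the real function $e^{i\lambda}\mapsto-\tan(\lambda/2)$, $-\pi<\lambda<\pi$. Hence it is self-adjoint. If $U$ has gap, then $-1\notin\sigma(U|_W)$, because an isolated point of this spectrum would be an eigenvalue. In that case $A_U$ is bounded.

**Definition 3.2.** Let $U$ have gap at $-1$. The **quadratic form associated to $U$** is

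$$Q_U(\Psi,\Phi)=\langle d\Psi,d\Phi\rangle-\langle\psi,A_U\varphi\rangle_{\partial\Omega},\qquad \mathcal D_U=\{\Phi\in\mathcal H^1(\Omega)\mid\varphi\in W\}.$$

The form is Hermitian, and it is densely defined because $C_c^\infty(\Omega)\subset\mathcal D_U$. In [P], $U$ is called **admissible** if $A_U$ is also continuous in the norm of $\mathcal H^{1/2}(\partial\Omega)$. We shall not assume this.

## 4. Closed and semi-bounded quadratic forms

### 4.1. Completing the square

For $a\in\mathbb R$ define the smooth real function

$$V_a=a\operatorname{div}\nu+a^2|\nu|^2 .$$

**Lemma 4.1.** *For every $a\in\mathbb R$ and every $\Phi\in\mathcal H^1(\Omega)$,*

$$\|d\Phi-a\Phi\nu^\flat\|^2=\|d\Phi\|^2-a\|\varphi\|^2_{\partial\Omega}+\langle\Phi,V_a\Phi\rangle .\tag{4.1}$$

*Proof.* Let $\Phi$ be smooth. Since $\operatorname{div}(|\Phi|^2\nu)=2\operatorname{Re}\big(\bar\Phi\,d\Phi(\nu)\big)+|\Phi|^2\operatorname{div}\nu$, expanding the square gives

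$$|d\Phi-a\Phi\nu^\flat|^2=|d\Phi|^2-a\operatorname{div}(|\Phi|^2\nu)+V_a|\Phi|^2 .$$

Integrating and using (2.1), we obtain (4.1) for smooth $\Phi$. The case $a=1$ shows that the trace is continuous in the $\mathcal H^1$ norm. Hence every term of (4.1) is continuous in that norm, and the identity extends by density. ∎

### 4.2. Factorisation of the form

**Definition 4.2.** Let $U$ have gap at $-1$. Put

$$a=\|A_U\|,\qquad K=\max_\Omega|V_a|,\qquad B=(a-A_U)^{1/2}.$$

The operator $B$ is bounded on its domain $\mathcal D(B)=W$, which is a closed subspace. It is therefore a closed operator in $\mathcal H^0(\partial\Omega)$. For $\Phi\in\mathcal D_U$ define

$$S\Phi=\Big(d\Phi-a\Phi\nu^\flat,\ \ B\varphi,\ \ \sqrt{K-V_a}\;\Phi\Big)\ \in\ \mathcal H^0(\Omega;\Lambda^1)\oplus\mathcal H^0(\partial\Omega)\oplus\mathcal H^0(\Omega).$$

**Theorem 4.3.** *Let $U$ have gap at $-1$. Then*

$$Q_U(\Phi)+K\|\Phi\|^2=\|S\Phi\|^2,\qquad\Phi\in\mathcal D_U .\tag{4.2}$$

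*In particular, $Q_U$ is semi-bounded from below by $-K$.*

*Proof.* Add to (4.1) the two equalities

$$\|B\varphi\|_{\partial\Omega}^2=a\|\varphi\|_{\partial\Omega}^2-\langle\varphi,A_U\varphi\rangle_{\partial\Omega},\qquad \big\|\sqrt{K-V_a}\,\Phi\big\|^2=K\|\Phi\|^2-\langle\Phi,V_a\Phi\rangle .\qquad∎$$

**Theorem 4.4.** *Let $U$ have gap at $-1$. Then $Q_U$ is closed on $\mathcal D_U$. In particular it is closable, whether or not $U$ is admissible.*

*Proof.* By (4.2), the norm of Definition 2.1 is the graph norm of $S$. Let $\{\Phi_n\}\subset\mathcal D_U$ be a Cauchy sequence for it. Then $\Phi_n$ and $d\Phi_n-a\Phi_n\nu^\flat$ converge in $\mathcal H^0$, and hence so does $d\Phi_n$. Thus $\Phi_n\to\Phi$ in $\mathcal H^1(\Omega)$ for some $\Phi$, and $\varphi_n\to\varphi$.

The sequence $B\varphi_n$ also converges and $B$ is closed, so $\varphi\in\mathcal D(B)$ and $B\varphi_n\to B\varphi$. Therefore $\Phi\in\mathcal D_U$ and $S\Phi_n\to S\Phi$. ∎

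**Theorem 4.5.** *Let $U$ have gap at $-1$. The self-adjoint operator $T$ that represents $Q_U$ is a semi-bounded extension of $-\Delta_{\min}$, and $T=S^\dagger S-K$.*

*Proof.* The operator $T$ exists and is semi-bounded by Theorems 2.2, 4.3 and 4.4. For $\Phi\in C_c^\infty(\Omega)$ and $\Psi\in\mathcal D_U$ we have $\varphi=0$, so

$$Q_U(\Psi,\Phi)=\langle d\Psi,d\Phi\rangle=\langle\Psi,-\Delta_\eta\Phi\rangle .$$

Hence $T=-\Delta_\eta$ on $C_c^\infty(\Omega)$. Being closed, $T$ extends $-\Delta_{\min}$.

Polarising (4.2) gives $Q_U(\Psi,\Phi)=\langle S\Psi,S\Phi\rangle-K\langle\Psi,\Phi\rangle$. The description of $T$ in Theorem 2.2 is then the definition of $S^\dagger S-K$. ∎

These three theorems contain Theorems 3.2.9, 3.2.10 and 3.2.11 of [P], respectively. The rest of the note is not needed for them.

## 5. Examples

**Example 5.1** (Periodic conditions). If $U^2=\mathbb I$, as for the periodic and quasi-periodic conditions of [P, Section 3.3], then $A_U=0$. Hence $a=K=0$ and $S\Phi=(d\Phi,0,0)$.

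**Example 5.2** (Robin and mixed conditions). Let $\Gamma\subset\partial\Omega$ be measurable, and let $g$ be a bounded, measurable, real function on $\partial\Omega\setminus\Gamma$. Let $U$ be multiplication by $-1$ on $\Gamma$ and by $(1-ig)/(1+ig)$ elsewhere. Equation (1.1) becomes $\varphi=0$ on $\Gamma$ and $\dot\varphi=g\varphi$ elsewhere.

This unitary has gap, $W=\mathcal H^0(\partial\Omega\setminus\Gamma)$, and $A_U$ is multiplication by $g$. Thus $Q_U$ is closed and semi-bounded. Such unitaries need not be admissible, and special cases required a separate argument in [P, Examples 3.3.5 and 3.3.8].

**Example 5.3** (An explicit bound). On the unit ball of $\mathbb R^n$ take $\nu(x)=x$. Then $V_a=na+a^2|x|^2$, and every $U$ with gap satisfies

$$Q_U(\Phi)\ge-\big(\|A_U\|^2+n\|A_U\|\big)\|\Phi\|^2 .$$

## 6. Unitaries with a one-sided gap

The proof used $A_U$ only through the closed operator $B$, and this suggests a weaker hypothesis. For an arbitrary unitary $U$, define $Q_U$ on

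$$\mathcal D_U=\{\Phi\in\mathcal H^1(\Omega)\mid\varphi\in\mathcal D(|A_U|^{1/2})\},$$

with the boundary term given by the spectral theorem. When $U$ has gap, this is Definition 3.2.

**Definition 6.1.** The unitary $U$ has a **one-sided gap** if $A_U$ is bounded from above. Equivalently, $\sigma(U)$ misses an arc $\{e^{i\lambda}\mid-\pi<\lambda<-\pi+\delta\}$ with $\delta>0$.

Semi-bounded boundary operators also occur in [GM1], and a one-sided gap occurs in [FGL] for a different parametrisation of the extensions. The next result shows that no weaker condition on the spectrum of $U$ alone is sufficient.

**Theorem 6.2.** *Let $U$ be a unitary operator on $\mathcal H^0(\partial\Omega)$.*

1. *If $U$ has a one-sided gap, the conclusions of Theorems 4.3–4.5 hold, with $a\ge0$ any upper bound for $A_U$.*
2. *Otherwise there is a unitary $R$ such that $Q_{RUR^\dagger}$ is not semi-bounded from below.*

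*Proof.* (1) The operator $B=(a-A_U)^{1/2}$ is self-adjoint in $W$ with domain $\mathcal D(|A_U|^{1/2})$. It is therefore closed in $\mathcal H^0(\partial\Omega)$, and the three proofs apply word for word.

(2) Since $A_U$ is unbounded, $\mathcal H^0(\partial\Omega)$ has infinite dimension. Choose an orthonormal basis $\{e_k\}_{k\ge1}$ of smooth functions, extend each $e_k$ to $\Phi_k\in C^\infty(\Omega)$, and put $c_k=\|d\Phi_k\|^2+k\|\Phi_k\|^2$.

As $A_U$ is unbounded from above, there are pairwise disjoint bounded intervals $I_k\subset[c_k,\infty)$ whose spectral subspaces are non-zero. Choose a unit vector $f_k$ in each of these subspaces. The families $\{f_{2k}\}$ and $\{e_{2k}\}$ are orthonormal and have infinite-dimensional complements, so some unitary $R$ satisfies $Rf_{2k}=e_{2k}$ for all $k$.

Since $A_{RUR^\dagger}=RA_UR^\dagger$, we have $\Phi_{2k}\in\mathcal D_{RUR^\dagger}$ and

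$$Q_{RUR^\dagger}(\Phi_{2k})=\|d\Phi_{2k}\|^2-\langle f_{2k},A_Uf_{2k}\rangle_{\partial\Omega}\le-2k\|\Phi_{2k}\|^2 .\qquad∎$$

**Remark 6.3.** The conjugation in (2) cannot be omitted. In [P, Example 5.5.9], $\Omega$ is the unit disc and $A_Ue^{in\theta}=\alpha_ne^{in\theta}$, with $\alpha_n\le0$ for $n\ge0$ and $\alpha_n=\cot\frac{\pi}{2|n|}$ for $n<0$. This unitary has no one-sided gap.

However, $\alpha_n\le|n|$ for all $n$. Dirichlet's principle gives $\|d\Phi\|^2\ge\sum_n|n|\,|\hat\varphi_n|^2$, where $\hat\varphi_n$ are the coefficients of $\varphi$ in the orthonormal Fourier basis. Hence $Q_U\ge0$, although this form is described in [P] as not semi-bounded.

## Conclusions and Further Work

The gap condition has a single role in the construction: it allows one to take the square root of $a-A_U$. Lemma 4.1 then turns $Q_U$ into a sum of squares, from which semi-boundedness, closedness and the extension property follow.

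By Theorem 6.2, a one-sided gap is the exact spectral hypothesis. Beyond it, semi-boundedness depends on how $U$ is positioned relative to the geometry of the boundary, as in Remark 6.3. It would be interesting to know which of those forms admit a similar explicit factorisation, with an operator in place of the one-form $a\nu^\flat$.
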